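\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\n}{\mathbf n}
\newcommand{\nb}{\bar{\mathbf n}}
\newcommand{\tor}{\mathbf t}
\newcommand{\dg}{\mathbf d}
\newcommand{\g}{\mathfrak g}
\newcommand{\cc}{\mathfrak c}
\newcommand{\vt}{\vartheta}
\newcommand{\vtb}{\bar\vartheta}
\newcommand{\dx}{d^\times}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
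\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\title{A Kohnen--Zagier Formula for Every Congruence Multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Williams recently proved a Kohnen--Zagier formula for cusp forms on $\SL_2(\Z)$ whose multiplier is a power, prime to $6$, of the eta multiplier. We prove such a formula for every irreducible congruence multiplier $\rho$ of any dimension, in every half-integral weight at least $3/2$, and for every Fourier coefficient. The corresponding newform may be ramified in any way, also at $2$. The constant is a product of finite sums. These involve only the eigenvalues of $\rho(T)$, one sign at each prime, and the local factors of the quadratic twists of the newform. They are found from a functional equation for matrix coefficients of the $p$-adic metaplectic group along a unipotent subgroup. We also determine the line spanned by each vector-valued coefficient.
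\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Up to normalization, the Fourier coefficients of a Hecke eigenform of half-integral weight are square roots of central values of twisted $L$-functions. This is due to Waldspurger \cite{W81}. Kohnen and Zagier \cite{KZ,K85} made the normalization explicit for the plus space of level $4N$ with $N$ odd and square-free. Williams has now done the same for powers of the multiplier $\nu_\eta$ of Dedekind's eta function, and we begin with his result.

Throughout, $e(\tau)=e^{2\pi i\tau}$, and Petersson products are divided by the index of the group in $\SL_2(\Z)$. For a newform $f$ and $\Delta\in\Q^\times$, we write $f_\Delta$ for the newform attached to the twist of $f$ by the character of $\Q(\sqrt\Delta)$.

\begin{theorem*}[{\cite[Thm.~1.1]{Wil}}]
Let $1\le r\le23$, $(r,6)=1$ and $\lambda\ge2$. Let $F=\sum c(n)e(n\tau/24)$ be a cuspidal Hecke eigenform of weight $\lambda+1/2$ and multiplier $\nu_\eta^r$ on $\SL_2(\Z)$, and let $g$ be the newform of weight $2\lambda$ and level $6$ attached to it by Yang \cite{Yang}. If $D$ is a fundamental discriminant with $(-1)^\lambda D=|D|\equiv r\pmod{24}$, then
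\begin{equation}\label{eq:Williams}
\frac{|c(|D|)|^2}{\langle F,F\rangle}=\frac{\Gamma(\lambda)|D|^{\lambda-1/2}}{\sqrt6\,(24\pi)^\lambda}\,\frac{L(g_D,\lambda)}{\langle g,g\rangle}.
\end{equation}
\end{theorem*}

Explicit formulae are known for several other families. These include Jacobi forms \cite{GKZ}, suitably chosen forms of higher level \cite{BM07,Sak,ST,Cha}, and Maass forms for the Weil representation of a lattice of rank one \cite{Str,KS26}. Each of these works treats a particular multiplier or a particular choice of form. On the other hand, Baruch and Mao \cite{BM07}, Lapid and Mao \cite{LM}, and Qiu \cite{Qiu} proved an adelic formula for arbitrary vectors (Theorem~\ref{thm:Qiu} below). It leaves an integral to be evaluated at each ramified prime. In this paper we evaluate these integrals for all congruence multipliers at once. To our knowledge this has not been done before.

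Let $V$ be a finite-dimensional Hermitian space. We call $\rho:\SL_2(\Z)\to\mathrm U(V)$ an \emph{irreducible congruence multiplier} if $\rho/\nu_\eta$ is an irreducible representation whose kernel is a congruence subgroup. Fix a multiple $M$ of $4$ such that $\rho$ agrees on $\Gamma(M)$ with the multiplier $\nu_\theta$ of $\theta(\tau)=\sum e(n^2\tau)$. For $\lambda\ge1$, let $S_{\lambda+1/2}(\rho)$ be the space of holomorphic $F:\mathbb H\to V$ with
\[
F(\gamma\tau)=(c\tau+d)^{\lambda+1/2}\rho(\gamma)F(\tau)\quad\text{for }\gamma=\smat abcd\in\SL_2(\Z),\qquad
F(\tau)=\sum_{m\in\Q,\ m>0}a(m)e(m\tau).
\]
Here $a(m)\in V$ vanishes unless $Mm\in\Z$. Every scalar cusp form of weight $\lambda+1/2$ on a congruence subgroup is a sum of components $(F,v)$ of such forms, as one sees by decomposing the span of its translates.

For $u\in(\Z/M)^\times$ put $\langle u\rangle=(\rho/\nu_\theta)(\gamma)$, where $\gamma\equiv\smat{u^{-1}}00u\pmod M$. For $p\nmid M$, the Hecke operator $T_{p^2}$ on $S_{\lambda+1/2}(\rho)$ replaces $a(m)$, for $m\in M^{-1}\Z$, by
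\[
\langle p\rangle^{-1}a(p^2m)+\leg mp p^{\lambda-1}a(m)+p^{2\lambda-1}\langle p\rangle a(m/p^2).
\]

\begin{definition}[Shimura correspondence]
Let $f=\sum b(n)e(nz)$ be a newform of weight $2\lambda$, trivial character and any level. A non-zero $F\in S_{\lambda+1/2}(\rho)$ \emph{corresponds to} $f$ if $F|T_{p^2}=b(p)F$ for all $p\nmid M$.
\end{definition}

The space $S_{\lambda+1/2}(\rho)$ is spanned by such forms together with, when $\lambda=1$, unary theta series.

We next define the local constants. Fix a prime $p$, with valuation $v_p$. Let $\psi(x)=e(-\{x\}_p)$ be the standard character of $\Q_p$, and give $\Z_p$ measure $1$. The Weil index $\vt(x)$ is the eighth root of unity defined by $\int_{|t|\le R}\psi(xt^2)\,dt=\vt(x)|2x|^{-1/2}$ for large $R$.

From $\rho$ we take two pieces of data. The first is the sign $z_p$ by which $\langle u\rangle$ acts when $u\equiv-1$ modulo the $p$-part of $M$ and $u\equiv1$ modulo the rest of $M$. The second is the function
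\begin{equation}\label{eq:phi}
\varphi_p(x)=\frac1{\dim V}\sum_i\psi(\kappa_ix)\qquad(x\in\Z_p),
\end{equation}
where the $e(\kappa_i)$ are the eigenvalues of $\rho(T)$, $T=\smat1101$.

Let $\Delta$ run through $\{1,-p\}$ if $p$ is odd and through $\{\pm1,\pm2\}$ if $p=2$. Let $\chi_\Delta=(\Delta,\cdot)_p$ be the Hilbert symbol, and put
\begin{equation}\label{eq:yk}
y_k(\Delta)=p^{-k/2}\cdot\big(\text{mean value of }\varphi_p\vtb\chi_\Delta\text{ on }p^k\Z_p^\times\big).
\end{equation}
For $k\ge0$ these numbers are given by \eqref{eq:phi}. We extend $\varphi_p$ to $\Q_p$, invariantly under squares of units, by prescribing them for $k<0$ as follows. Let $p^\cc$ exactly divide the level of $f_\Delta$, let $w$ be its Atkin--Lehner sign at $p$, and let $E(p^{\lambda-s})^{-1}$ be the Euler factor $L_p(f_\Delta,s)$. Put
\[
\varepsilon=z_p\chi_\Delta(-1)w,\qquad A(X)=\frac{E(X)}{1-X^2/p},\qquad
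\sum_{k\in\Z}h_kX^k=A(1/X)\sum_{k\ge0}y_k(\Delta)X^k.
\]
The last expression is a rational function, expanded on $|X|=1$. The prescription is
\begin{equation}\label{eq:recipe}
\sum_{k\ge1}y_{-k}(\Delta)X^k=\frac1{A(X)}\sum_{k\ge1}(\varepsilon h_{\cc+k}-h_{-k})X^k.
\end{equation}
Finally, for $m\ne0$ define
\begin{equation}\label{eq:mu}
\mu_p(m)=\int_{(4pm)^{-1}\Z_p}\varphi_p(x)\psi(-mx)\,dx,\qquad
\beta_p(m)=\frac{R_p(f)\,\mu_p(m)}{L_p(f_m,\lambda)},
\end{equation}
where $R_p(f)=(1-1/p)\sum_{j\ge0}b(p^j)^2p^{-2\lambda j}$. The integral is a finite sum. The factor $R_p(f)$ is $p/(p+1)$ if $p$ exactly divides the level of $f$, and $1-1/p$ if $p^2$ divides it.

Our main result is the following formula.

\begin{theorem}\label{thm:main}
Let $\rho$ be an irreducible congruence multiplier, let $\lambda\ge1$, and suppose that $F\in S_{\lambda+1/2}(\rho)$ corresponds to the newform $f$. Then for every rational $m>0$,
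\begin{equation}\label{eq:main}
\frac{\|a(m)\|^2}{\langle F,F\rangle}=\frac{\Gamma(\lambda)\,m^{\lambda-1/2}}{2\pi^\lambda}\,\frac{L(f_m,\lambda)}{\langle f,f\rangle}\prod_p\beta_p(m).
\end{equation}
Moreover, $\beta_p(m)=1$ whenever $p\nmid M$ and $v_p(m)\in\{0,1\}$.
\end{theorem}

There is no hypothesis on the level of $f$, on its Atkin--Lehner signs, or on common factors of $m$ and the level. Formula \eqref{eq:Williams} is the case $\rho=\nu_\eta^r$, $m=|D|/24$.

The rule \eqref{eq:recipe} comes from our second result. Let $\sigma=\otimes\sigma_v$ and $\pi=\otimes\pi_v$ be the automorphic representations generated by $F$ and $f$. Let $\widetilde K_p$ be the inverse image of $\SL_2(\Z_p)$ in the metaplectic group, and let $\n(x)$ be the lift of $\smat1x01$. These objects are reviewed in Section~\ref{sec:background}.

\begin{theorem}\label{thm:FE}
Let $U$ be an irreducible $\widetilde K_p$-submodule of $\sigma_p$ with orthonormal basis $\{e_i\}$, and put $\varphi(x)=(\dim U)^{-1}\sum_i(\sigma_p(\n(x))e_i,e_i)$. For a character $\chi$ of $\Q_p^\times$ with $\chi^2=1$, let
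\[
Y(s)=\int_{\Q_p^\times}\varphi(x)\vtb(x)\chi(x)|x|^s\,\frac{dx}{|x|}.
\]
In the strip $1/4<\re s<3/4$ the integral converges absolutely, and
\begin{equation}\label{eq:FE}
(1-p^{-2s})\,Y(s)=z_p\,\chi(-1)\,\gamma(s,\pi_p\otimes\chi,\psi)\,(1-p^{2s-2})\,Y(1-s).
\end{equation}
\end{theorem}

The proof is the same for all $p$ and all $\sigma_p$. The idea of recovering a ramified local integral from half of its coefficients and a functional equation was used by Nelson, Pitale and Saha \cite{NPS} for newvectors on $\mathrm{GL}_2$.

Theorem~\ref{thm:main} gives the length of $a(m)$. Our last result gives its direction. It involves an $\operatorname{End}(V)$-valued Kloosterman sum $\Kl_m(c)$, defined from $\rho$ in \eqref{eq:Kl}, and a $p$-adic Bessel function $j_m(c)$, which \eqref{eq:Mellin} expresses through the gamma factors at $p$ of the twists of $f$.

\begin{theorem}\label{thm:line}
In the setting of Theorem~\ref{thm:main}, suppose that $a(m)\neq0$. Then the orthogonal projection of $V$ onto $\C a(m)$ is
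\[
\prod_{p\mid M}\frac{B_p(m)}{\mu_p(m)},\qquad\text{where}\quad B_p(m)=\frac1{1-p^{-2}}\int_{\Z_p}j_m(c)\,\Kl_m(c)\,dc.
\]
\end{theorem}

Unlike $\mu_p(m)$, the operator $B_p(m)$ is given by an absolutely convergent series rather than a finite sum. Theorems~\ref{thm:main} and~\ref{thm:line} determine $a(m)$ up to a scalar of modulus one. They therefore give the absolute value of every coefficient of every component of $F$ at every cusp.

\subsection{Outline of the Paper}
Section~\ref{sec:examples} evaluates the local constants in examples. Section~\ref{sec:background} fixes notation and states the theorems of Waldspurger and Qiu on which we rely. In Section~\ref{sec:Bessel} we bound the Bessel function of $\sigma_p$ and compute its Mellin transform. In Section~\ref{sec:FE} we prove Theorem~\ref{thm:FE} and deduce \eqref{eq:recipe}. Theorems~\ref{thm:line} and~\ref{thm:main} are proved in Section~\ref{sec:global}.

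\section{Illustrations}\label{sec:examples}

Elements of $1+4p\Z_p$ are squares, so a shell $|x|=R$ with $|4pm|R>1$ contributes nothing to the integral of $\varphi_p(x)\psi(-mx)$. In particular,
\begin{equation}\label{eq:easy}
\mu_p(m)=\frac{\#\{i:\kappa_i-m\in\Z_p\}}{\dim V}\qquad\text{if }v_p(4m)<0.
\end{equation}
By Rankin's formula \eqref{eq:Rankin}, the quotient $\prod_{p\mid M}R_p(f)/\langle f,f\rangle$ may be computed with any quadratic twist of $f$ by a character unramified outside $M$.

\subsection{Unramified Primes}\label{sec:unram}
Let $p\nmid M$ and $b=b(p)p^{-\lambda}$. Then $\varphi_p=1$ on $\Z_p$, $z_p=1$, and $p$ does not divide the level of $f$ (Theorem~\ref{thm:Wald}). For $\Delta=-p$ we have $\cc=2$, $E=1$ and $\varepsilon=1$, and $\sum_{k\ge0}y_kX^k$ is a multiple of $X/(1-X^2/p)$. Hence $h_{2+k}=h_{-k}$, and \eqref{eq:recipe} vanishes. For $\Delta=1$ we have $\cc=0$, $\varepsilon=1$ and $\sum_{k\ge0}y_kX^k=1/(1-X^2/p)$, which gives
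\[
\sum_{k\ge1}y_{-k}X^k=\frac{(1+1/p)^{-1}bX-X^2/p}{1-bX+X^2/p}.
\]
Evaluating the Gauss sums in \eqref{eq:mu}, we find
\[
\mu_p(m)=\begin{cases}1+\leg mp y_{-1}=\big(1+\tfrac1p+\leg mp b\big)\big/\big(1+\tfrac1p\big),&v_p(m)=0,\\[2pt]
1-y_{-2}=\big((1+\tfrac1p)^2-b^2\big)\big/\big(1+\tfrac1p\big),&v_p(m)=1.\end{cases}
\]
In these two cases $L_p(f_m,\lambda)^{-1}$ equals $1+\frac1p-\leg mp b$ and $1$. Since $R_p(f)=(1+\frac1p)/((1+\frac1p)^2-b^2)$, we get $\beta_p(m)=1$.

\subsection{The Formulae of Williams and of Kohnen and Zagier}
In the setting of \eqref{eq:Williams} take $M=24$ and $m=|D|/24$. Then $\langle p\rangle=\leg{(-1)^\lambda2}p$, so $f$ is the twist of $g$ by $(-1)^\lambda24$, and $f_m=g_D$. For $p=2,3$ we have $\mu_p(m)=1$ by \eqref{eq:easy}, and $L_p(g_D,\lambda)^{-1}=1-1/p$. Thus $\beta_2\beta_3=\frac13\cdot\frac12$, and \eqref{eq:main} becomes \eqref{eq:Williams}.

Next let $\lambda$ be even, and let $G(\tau)=F_0(4\tau)+F_1(4\tau)$ be an eigenform in the plus space of level $4$, split according to the parity of the exponents. For $F=(F_0,F_1)$ the $\kappa_i$ are $0$ and $1/4$. At $p=2$ the $y_k(1)$ are those of Section~\ref{sec:unram} divided by $\sqrt2$, and \eqref{eq:recipe} vanishes for the other three $\Delta$. One finds $\beta_2(D/4)=1/2$ for every fundamental discriminant $D>0$. Since $\langle F,F\rangle=2^{2\lambda+1}\langle G,G\rangle$, this is the formula of \cite{KZ}.

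\subsection{Conductor \texorpdfstring{$p^2$}{p squared}}
Let $p$ be odd, and suppose that $p^2$ exactly divides the levels of both $f$ and $f_{-p}$. Write $\varepsilon$ and $\varepsilon'$ for the two signs in \eqref{eq:recipe}. Suppose that a proportion $1/(p+1)$ of the $\kappa_i$ lie in $\Z_p$, and that the others are evenly distributed over the classes $a/p^2+\Z_p$ with $\leg ap=\delta$, for a fixed sign $\delta$. Then $y_{-k}=0$ for $k\ge2$, and
\[
\mu_p(m)=\frac{p-1-\varepsilon'-\varepsilon\delta\leg mp}{p^2-1}\quad\text{if }v_p(m)=0,\qquad
\mu_p(m)=\frac{1+\varepsilon'}{p+1}\quad\text{if }v_p(m)>0.
\]

\subsection{The Rogers--Ramanujan Functions}
Let $G$ and $H$ be the Rogers--Ramanujan functions, let $q=e(\tau)$, and put
\[
F=\eta^3\begin{pmatrix}q^{-1/60}G\\q^{11/60}H\end{pmatrix}=\begin{pmatrix}q^{13/120}(1-2q-2q^2+3q^3+\cdots)\\q^{37/120}(1-3q+q^2+3q^3+\cdots)\end{pmatrix}.
\]
This form has weight $3/2$ and an irreducible congruence multiplier $\rho$ with $M=120$. The determinant of two elements of $S_{3/2}(\rho)$ has weight $3$ and order at least $5/12$ at the cusp, so it vanishes. As $F$ has no zero on $\mathbb H$, it spans $S_{3/2}(\rho)$. Its exponents lie in more than one square class, so it corresponds to a newform $f$.

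Theorem~\ref{thm:FE} identifies $f$. Let $p\in\{2,3,5\}$ and $m=13/120$. By Proposition~\ref{prop:solve} and \eqref{eq:spectral}, $\varphi_p$ is the Fourier transform of $\mu_p\ge0$, which has total mass $1$. The cosets $\kappa_i+\Z_p$ carry all of this mass by \eqref{eq:easy}, so $\varphi_p$ vanishes outside $\Z_p$. The mean values of $\varphi_p\vtb\chi_m$ on $p^k\Z_p^\times$ for $k=0,1,\dots$ are proportional to $\frac{\sqrt p}{p-1},1,0,1,0,\dots$. With $X=p^{1/2-s}$, the left side of \eqref{eq:FE} is therefore a multiple of $(1+X)(1-X/p)$. Hence $f_m$ has $\cc=1$ and $E(X)=1-X/p$.

It follows that $g=f_{120}$ is the newform of weight $2$ and level $30$. Let $D\equiv13$ or $37\pmod{120}$ be positive and square-free, and let $c(D)$ be the coefficient of $q^{D/120}$ in $F$. Then $\beta_2\beta_3\beta_5=\frac13\cdot\frac12\cdot\frac13$, and
\[
\frac{c(D)^2}{\langle F,F\rangle}=\frac{\sqrt D}{72\pi\sqrt{30}}\,\frac{L(g_D,1)}{\langle g,g\rangle}.
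\]

\section{Background on the Metaplectic Group}\label{sec:background}

\subsection{Local Notation}
We write $\dx x=dx/|x|$, $\psi_m(x)=\psi(mx)$ and $\chi_m=(m,\cdot)_p$. An integral over $\Q_p$ which does not converge absolutely means the limit of the integrals over $|x|\le R$. The Weil index depends only on the square class, and
\begin{equation}\label{eq:index}
\vt(-x)=\vtb(x),\qquad\vt(mx)\vt(1)=\vt(m)\vt(x)\chi_m(x).
\end{equation}
For $m\in\Q_p^\times$, consider the following operators on Schwartz functions on $\Q_p$:
\begin{equation}\label{eq:Weil}
\begin{gathered}
\omega_m(\n(x))\Phi(t)=\psi(mxt^2)\Phi(t),\qquad\omega_m(\tor(a))\Phi(t)=\chi_m(a)|a|^{1/2}\Phi(at),\\
\omega_m(\nb(c))\Phi(t)=\vtb(mc)\,|2m/c|^{1/2}\int\psi\big(m(t-t')^2/c\big)\Phi(t')\,dt'.
\end{gathered}
\end{equation}
Let $\widetilde G$ be the group generated by these operators for $m=1$ and by the scalars of modulus one. It is a central extension of $\SL_2(\Q_p)$, in which $\n(x)$, $\tor(a)$ and $\nb(c)$ lie over $\smat1x01$, $\smat a00{1/a}$ and $\smat10c1$. It contains the double cover $\Mp_2(\Q_p)$, and $\n(x),\nb(c)\in\Mp_2(\Q_p)$. We extend genuine representations of the double cover to $\widetilde G$ by letting scalars act as themselves. Then \eqref{eq:Weil} is the Weil representation attached to $\psi_m$.

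The element $\tor(-1)$ is central. Comparing kernels gives
\begin{equation}\label{eq:Bruhat}
\nb(c)\n(y)=\vtb(c)\vt(cd)\,\n(y/d)\,\tor(1/d)\,\nb(c/d)\qquad(d=1+cy\neq0).
\end{equation}
We write $\Omega_m$ for the Weil representation of $\widetilde G\times\PGL_2(\Q_p)$ attached to $\psi_m$ and the ternary form $x_2^2-x_1x_3$.

\subsection{Automorphic Forms}
Together with $e(x)$ at the real place, the local characters $\psi$ form a character of $\A/\Q$. Let $\sigma=\otimes\sigma_v$ be an irreducible genuine cuspidal representation of $\Mp_2(\A)$ orthogonal to the unary theta series. For $m\in\Q^\times$ and $\phi\in\sigma$ put
\[
\mathcal W_m(\phi)=\int_{\A/\Q}\phi(\n(x))\psi(-mx)\,dx.
\]

\begin{theorem}[Waldspurger \cite{W80,W91}; see also {\cite[\S3]{BM07}} and \cite{GS}]\label{thm:Wald}
The representation $\sigma$ occurs with multiplicity one, and there is a cuspidal representation $\pi$ of $\PGL_2(\A)$ with the following properties.
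\begin{enumerate}
\item $\mathcal W_m\ne0$ if and only if $L(\frac12,\pi\otimes\chi_m)\ne0$ and every $\sigma_v$ has a non-zero $\psi_m$-Whittaker functional. In this case the $\psi_m$-theta lift of $\sigma$ is $\pi\otimes\chi_m$.
\item If $m\in\Q_p^\times$ and $\sigma_p$ has a non-zero $\psi_m$-Whittaker functional, then this functional is unique up to scalars, and $\sigma_p\boxtimes(\pi_p\otimes\chi_m)$ is a quotient of $\Omega_m$.
\item $\sigma_p$ is determined by $\pi_p$ and the sign $\sigma_p(\tor(-1))$, and it is tempered if $\pi_p$ is. If $p$ is odd and $\sigma_p$ is unramified, then $\pi_p$ is unramified with the same Satake parameters.
\end{enumerate}
\end{theorem}

Give $\SL_2(\Q)\backslash\SL_2(\A)$ volume $1$, and factor the inner product of $\sigma$ into local ones. At each place put
\begin{equation}\label{eq:Lm}
\mathcal L_m(v,v')=\int(\sigma(\n(x))v,v')\,\psi(-mx)\,dx.
\end{equation}
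Below, $\zeta$ and the $L$-functions are Euler products over the finite primes.

\begin{theorem}[{\cite[Introduction]{Qiu}}; see also \cite{BM07,LM}]\label{thm:Qiu}
For pure tensors $\phi,\phi'\in\sigma$,
\[
\mathcal W_m(\phi)\overline{\mathcal W_m(\phi')}=\frac{L(\frac12,\pi\otimes\chi_m)\zeta(2)}{2L(1,\pi,\ad)}\,\mathcal L_m(\phi_\infty,\phi'_\infty)\prod_p\frac{L(1,\pi_p,\ad)\,\mathcal L_m(\phi_p,\phi'_p)}{L(\frac12,\pi_p\otimes\chi_m)\,\zeta_p(2)}.
\]
\end{theorem}

Qiu assumes that $\mathcal W_m\ne0$. Otherwise both sides vanish, by Theorem~\ref{thm:Wald}(1). He defines \eqref{eq:Lm} as the Fourier transform of a distribution. This agrees with our convention at finite places by Lemma~\ref{lem:Whit}, and our real integral will converge absolutely.

Now let $F\in S_{\lambda+1/2}(\rho)$ correspond to $f$. We use the standard dictionary between classical and adelic forms (compare \cite[\S9]{BM07}). By the congruence condition, $\rho$ extends to an irreducible representation $\otimes\rho_p$, on $V=\otimes V_p$, of the inverse image of $\SL_2(\widehat\Z)$. The form $F$ lifts to a $V$-valued cusp form $\mathbf F$ with $\mathbf F(gk)=\rho(k)^{-1}\mathbf F(g)$. Its components $\mathbf F_v=(\mathbf F,v)$ satisfy
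\begin{equation}\label{eq:dict}
k\cdot\mathbf F_v=\mathbf F_{\rho(k)v},\qquad\mathcal W_m(\mathbf F_v)=e^{-2\pi m}(a(m),v),\qquad\|\mathbf F_v\|^2=\frac3\pi\,\frac{\langle F,F\rangle}{\dim V}\,\|v\|^2.
\end{equation}
The last identity follows from Schur's lemma.

The elements $\n(1)$ and $\nb(1)$ over $\widehat\Z$ act on $V$ by $\rho(T)$ and $\rho\smat1011$. For $u\in\widehat\Z^\times$ we have $\rho(\tor(1/u))=\langle u\rangle$, because $\tor(u)$ fixes the characteristic function of $\widehat\Z$ and hence fixes $\theta$. In particular $\rho_p(\tor(-1))$ is the scalar $z_p$.

For $p\nmid M$, the operator $T_{p^2}$ is $p^{\lambda-3/2}$ times the spherical Hecke operator of $\tor(p)$. The latter has eigenvalue $p(\alpha+\alpha^{-1})$ when the Satake parameters are $\alpha^{\pm1}$. Unary theta series of weight $3/2$ have eigenvalues $\pm(p+1)$, so they are orthogonal to $\mathbf F$. If $\mathbf F$ has non-zero projection to some $\sigma$, then the associated $\pi$ is generated by $f$, the representation $\sigma_\infty$ has lowest weight $\lambda+1/2$, and $\sigma_p(\tor(-1))=z_p$ for all $p$. By Theorem~\ref{thm:Wald}, all the $\mathbf F_v$ therefore lie in a single $\sigma$. Each $\sigma_p$ is tempered, by Deligne's theorem.

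\section{Bessel Functions}\label{sec:Bessel}

In this section and the next we fix $p$ and write $\sigma,\pi,z,\widetilde K$ for $\sigma_p,\pi_p,z_p,\widetilde K_p$. All vectors are smooth, and implied constants may depend on them. Temperedness gives
\begin{equation}\label{eq:decay}
(\sigma(\n(x))v,v')\ll(1+|x|)^{-3/4}.
\end{equation}
If $g\in\widetilde G$ has bottom row $(c,d)$, put $\|g\|=\max(|c|,|d|)$.

\subsection{Estimates}
The next two lemmas are close to results in \cite{BM03,Qiu}. We prove them with the uniformity needed later.

\begin{lemma}\label{lem:Whit}
For each $m\in\Q_p^\times$ there is a $\psi_m$-Whittaker functional $\ell_m$, possibly zero, with $\mathcal L_m(v,v')=\ell_m(v)\overline{\ell_m(v')}$. We have
\begin{equation}\label{eq:Planch}
(v,v')=\int\ell_m(v)\overline{\ell_m(v')}\,dm.
\end{equation}
The function $W_{m,v}(g)=\ell_m(\sigma(g)v)$ vanishes when $|m|\,\|g\|^{-2}$ is large, and
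\begin{equation}\label{eq:Wbound}
W_{m,v}(g)\ll|m|^{-1/8}\|g\|^{-3/4}.
\end{equation}
\end{lemma}

\begin{proof}
The function in \eqref{eq:decay} is invariant under $x\mapsto u^2x$ for $u$ near $1$. Hence only the range $|x|\ll|m|^{-1}$ contributes to \eqref{eq:Lm}, and $\mathcal L_m(v,v')\ll|m|^{-1/4}$. The function is also invariant under small translations, so $\mathcal L_m(v,v')=0$ for large $|m|$.

The form $\mathcal L_m$ is $\psi_m$-equivariant in each variable. It is positive semidefinite, since the integral over a ball is a positive multiple of a matrix coefficient of an orthogonal projection. Uniqueness of Whittaker functionals now gives $\ell_m$.

The Fourier transforms of $(\sigma(\n(x))v,v')$ and of $\int\mathcal L_m(v,v')\psi(mx)\,dm$ agree away from $0$. These two functions of $x$ thus differ by a constant. Both tend to $0$ at infinity, so they are equal, and \eqref{eq:Planch} follows. The remaining claims follow from the Iwasawa decomposition and the identity $|\ell_m(\sigma(\tor(a))v)|=|a|\,|\ell_{ma^2}(v)|$.
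\end{proof}

For $c\ne0$ and a ball $\mathfrak B\subset\Q_p$, put
\[
I_m(c,\mathfrak B)=\int_{\mathfrak B}W_{m,v}(\nb(c)\n(y))\,\psi(-my)\,dy.
\]

\begin{lemma}\label{lem:Bessel}
\leavevmode
\begin{enumerate}
\item There is $C=C(v)$ such that shells $|y|=R$ with $R>C\max(1,|c|^{-1},|m|^{-1})$ contribute $0$ to this integral.
\item If $|c|$ is bounded below, $|m|$ is bounded above and $0\in\mathfrak B$, then $I_m(c,\mathfrak B)\ll|c|^{-3/4}|m|^{-3/8}$.
\item For fixed $m$ and small $|c|$, we have $I_m(c,\mathfrak B)\ll|c|^{-1/2}$, uniformly in $\mathfrak B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d=1+cy$. When $|c/d|$ is small, $\nb(c/d)$ fixes $v$. By \eqref{eq:Bruhat} the integrand is then
\begin{equation}\label{eq:phase}
\psi\big(m(2-d-1/d)/c\big)\cdot\vtb(c)\vt(cd)\,W_{m,v}(\tor(1/d)).
\end{equation}
We call the factor after the dot the amplitude. It is invariant under $d\mapsto ud$ for $u\in1+p^n\Z_p$, where $n=n(v)$.

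In (1) we have $|d|=|c|R>1$ and $|c/d|=1/R$. The map $d\mapsto d+1/d$ carries each coset $d(1+p^n\Z_p)$ isometrically onto a ball of radius $p^{-n}|d|$. The character in \eqref{eq:phase} is non-trivial on this ball once $|m|R>p^n$. This proves (1).

In (2) we have $\max(|c|,|d|)\gg|c|\max(1,|y|)$. The bound follows on integrating \eqref{eq:Wbound} over $|y|\ll|m|^{-1}$, which suffices by (1).

In (3), Lemma~\ref{lem:Whit} restricts the integrand to $|d|\ge d_0$ for some $d_0>0$. There it is bounded and is given by \eqref{eq:phase}. Choose a power $\delta$ of $p$ with $\delta\asymp|c|^{1/2}$ and $|m|\delta^2\le|c|d_0^3$. On a ball of radius $\delta$ about $d$ the amplitude is constant, and the phase at $d+h$ is a constant times $\psi(-mh(1-d^{-2})/c)$. Such a ball contributes $0$ unless $|1-d^{-2}|\ll|c|^{1/2}$, and this condition defines a set of measure $O(|c|^{1/2})$. The ball $1+c\mathfrak B$ is either a union of balls of radius $\delta$ or is contained in one. In both cases the integral in $d$ is $O(|c|^{1/2})$, and $dy=|c|^{-1}dd$.
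\end{proof}

By (1), the integral over all of $\Q_p$ exists, and it is a Whittaker functional of $v$. If $\ell_m\ne0$, we define the \emph{Bessel function} $j_m$ by
\begin{equation}\label{eq:j}
\int W_{m,v}(\nb(c)\n(y))\,\psi(-my)\,dy=j_m(c)\,\ell_m(v).
\end{equation}
If $\ell_m=0$ we put $j_m=0$. The function $J_m(c)=\vt(mc)|2mc|^{1/2}j_m(c)$ is locally constant on $\Q_p^\times$, and $J_m(c)\ll_m\min(1,|c|^{-1/4})$.

\subsection{The Mellin Transform}
For a quasi-character $\xi$ of $\Q_p^\times$, define $\re\xi$ by $|\xi(x)|=|x|^{\re\xi}$. If $\re\xi>0$, put $\g(\xi)=\int\xi(u)\psi(u)\,\dx u$. The next statement is a version of the Bessel identity of Baruch and Mao \cite{BM03}. We need the exact constant, so we derive it from the theta correspondence; compare \cite{BLM}.

\begin{proposition}\label{prop:Mellin}
If $\ell_m\ne0$ and $0<\re\xi<1/4$, then
\begin{equation}\label{eq:Mellin}
\int J_m(c)\,\xi(c)\,\dx c=z\,\chi_m(-1)\,\xi(-4m)\,\g(\xi)\,\gamma(\tfrac12,\pi\otimes\chi_m\xi,\psi).
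\end{equation}
\end{proposition}

\begin{proof}
Put $\Pi=\pi\otimes\chi_m$ and $z'=z\chi_m(-1)$. Realize $\Omega_m$ on Schwartz functions $\Phi^\flat$ of binary forms $[x_1,2x_2,x_3]$, on which $h\in\PGL_2$ acts by substitution followed by division by $\det h$. We pass to the mixed model
\[
\Phi(c,d,t)=\int\Phi^\flat(c,t,x)\psi(-mdx)\,dx.
\]
Here $g\in\widetilde G$ acts by $\omega_m(g)$ in $t$ and by right multiplication on $(c,d)$. The matrices $\smat1x01$, $\dg(r)=\smat r001$ and $\mathbf w=\smat01{-1}0$ of $\PGL_2$ send $\Phi$, respectively, to
\begin{gather*}
\psi\big(md(2tx+cx^2)\big)\Phi(c,d,t+cx),\qquad|r|\,\Phi(rc,rd,t),\\
|m|\iint\Phi(c',d',-t)\,\psi\big(m(d'c-dc')\big)\,dc'\,dd'.
\end{gather*}

\emph{Step 1: a Whittaker function of $\Pi$.} Choose $W=W_{m,v}$ with $W(1)=1$, and put
\[
W'(h)=\iint\overline{W(g)}\,\big(\Omega_m(g,h)\Phi\big)(0,1,1)\,dc\,dd,
\]
where $g$ is any element with bottom row $(c,d)$. The integrand is independent of this choice. By the Iwasawa decomposition, it has compact support in $\Q_p^2\setminus\{0\}$.

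We claim that $W'$ lies in the $\psi_{2m}$-Whittaker model of $\Pi$. The unipotent subgroup of $\PGL_2$ acts fibrewise over the $(c,d)$-plane. It acts trivially over the origin, and by $\psi(2mtx)$ over $(0,1)$. Since $\SL_2$ is transitive on non-zero rows, the map sending $\Phi$ to $g\mapsto(\Omega_m(g)\Phi)(0,1,1)$ identifies the $\psi_{2m}$-coinvariants of $\Omega_m$ with the genuine representation compactly induced from $\psi_m$. By Frobenius reciprocity and the uniqueness of $\ell_m$, the $\widetilde G$-invariant, $\psi_{2m}$-equivariant functionals on $\Omega_m\otimes\bar\sigma$ are the multiples of $\Phi\otimes\bar v\mapsto W'(1)$. Theorem~\ref{thm:Wald}(2) provides a non-zero such functional which factors through $\Pi$. This proves the claim.

\emph{Step 2: its values.} Take $\Phi=\Phi_1(c)\Phi_2(d)\Phi_3(t)$. Here $\Phi_1$ and $\Phi_3$ are the uniform probability densities on $p^l\Z_p$ and $1+p^n\Z_p$, and both $\Phi_2$ and $\widehat\Phi_2(x)=\int\Phi_2(y)\psi(xy)\,dy$ have compact support in $\Q_p^\times$. Then
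\[
W'(\dg(r))=|r|\iint\overline{W(g)}\,\Phi_1(rc)\Phi_2(rd)\,(\omega_m(g)\Phi_3)(1)\,dc\,dd.
\]
On the support we have $|c/d|\ll p^{-l}$, uniformly in $r$, and we take $g=\tor(1/d)\nb(c/d)$. Let $n$ be large, and let $l$ be large in terms of $n$. Then $\nb(c/d)$ fixes $v$ and $\Phi_3$, and $d$ is confined to $1+p^n\Z_p$. Hence
\begin{equation}\label{eq:side1}
W'(\dg(r))=\Phi_2(r)\qquad\text{for all }r.
\end{equation}
A Whittaker function of $\Pi$ is determined by its values at the $\dg(r)$. So $W'$ does not depend on such $n$ and $l$, and we may enlarge them in terms of $r$ when computing $W'(\dg(r)\mathbf w)$.

The substitution $g\mapsto g\,\tor(-1)$ gives
\[
W'(\dg(r)\mathbf w)=z'|mr|\iint\overline{W(g)}\,\widehat\Phi_2(-mrc)\,\widehat\Phi_1(mrd)\,(\omega_m(g)\Phi_3)(1)\,dc\,dd.
\]
Now $c$ lies in a compact subset of $\Q_p^\times$. Take $g=\nb(c)\n(y)$, so that $dd=|c|\,dy$. For large $n$, \eqref{eq:Weil} shows that $(\omega_m(g)\Phi_3)(1)$ equals $\vtb(mc)|2m/c|^{1/2}\psi(my)$ if $|2my|\le p^n$, and $0$ otherwise. For large $l$ we have $\widehat\Phi_1(mrd)=1$ on this range. By Lemma~\ref{lem:Bessel}(1) and \eqref{eq:j},
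\begin{equation}\label{eq:side2}
W'(\dg(r)\mathbf w)=z'|mr|\int\overline{J_m(c)}\,\widehat\Phi_2(-mrc)\,dc.
\end{equation}

\emph{Step 3: comparison.} The local functional equation \cite[Thm.~2.18]{JL} for the character $\psi_{2m}$ reads
\[
\int W'(\dg(r)\mathbf w)\,\xi^{-1}(r)\,\dx r=\xi(2m)^2\,\gamma(\tfrac12,\Pi\otimes\xi,\psi)\int W'(\dg(r))\,\xi(r)\,\dx r.
\]
Put $Z=\int\widehat\Phi_2(x)\xi^{-1}(x)\,dx$. By \eqref{eq:side2} and the bound for $J_m$, the left side converges absolutely to $z'\xi(-m)Z\int\overline{J_m}\,\xi\,\dx c$. By \eqref{eq:side1} and Fourier inversion, the integral on the right is $\xi(-1)\g(\xi)Z$. The only constraint on $\widehat\Phi_2\in C_c^\infty(\Q_p^\times)$ is that its integral vanish. As $\xi\ne1$, we can arrange that $Z\ne0$. Thus
\[
\int\overline{J_m}\,\xi\,\dx c=z'\,\xi(4m)\,\g(\xi)\,\gamma(\tfrac12,\Pi\otimes\xi,\psi).
\]
Replace $\xi$ by $\bar\xi$ and conjugate. We have $\overline{\g(\bar\xi)}=\xi(-1)\g(\xi)$ and $\overline\Pi\cong\Pi$, and the gamma factor is the same for $\psi$ and $\bar\psi$. This gives \eqref{eq:Mellin}.
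\end{proof}

\section{The Functional Equation}\label{sec:FE}

\subsection{A Gauss Integral}
The following evaluation goes back to Sweet \cite{Sw}.

\begin{lemma}\label{lem:Sweet}
If $0<\re\xi<1/2$, then
\[
\int\vtb(x)\,\psi(x)\,|2x|^{1/2}\,\xi^{-1}(-4x)\,\dx x=\g(\xi)\,\g(|\cdot|\,\xi^{-2}).
\]
\end{lemma}

\begin{proof}
Let $R$ be a large power of $p$. The right side is the absolutely convergent integral of $\xi(u/t^2)\psi(t+u)\,\dx u\,dt$ over $|u|\le R$, $|t|\le pR$. Substituting $u=-t^2/4x$ turns it into
\[
\int\xi^{-1}(-4x)\int_{\mathfrak B_x}\psi(t-t^2/4x)\,dt\,\dx x,\qquad\mathfrak B_x=\{t:|t|\le pR,\ |t|^2\le R|4x|\}.
\]
If $|4x|>p^2R$, the shift $t\mapsto t+1/p$ multiplies the inner integrand by $\psi(1/p)$, so the inner integral vanishes.

Otherwise $\mathfrak B_x=\{|t|^2\le R|4x|\}$, whose radius is large compared with $|4x|^{1/2}$. The integral of $\psi(-t^2/4x)$ is then $\vtb(x)|2x|^{1/2}$ over $\mathfrak B_x$, and $0$ over each of its other cosets. Now $t-t^2/4x=x-(t-2x)^2/4x$, and $2x\in\mathfrak B_x$ exactly when $|x|\le R$. We obtain the left side, truncated to $|x|\le R$.
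\end{proof}

\subsection{Proof of the Functional Equation}
Keep the notation of Theorem~\ref{thm:FE}, and put $\mu(m)=(\dim U)^{-1}\sum_i|\ell_m(e_i)|^2$. By Lemma~\ref{lem:Whit}, $\mu$ has bounded support, $\mu(m)\ll|m|^{-1/4}$, and
\begin{equation}\label{eq:spectral}
\mu(m)=\int\varphi(x)\psi(-mx)\,dx,\qquad\varphi(x)=\int\mu(m)\psi(mx)\,dm.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:FE}]
Convergence follows from \eqref{eq:decay}. By analytic continuation we may assume that $1/2<\re s<3/4$. The function $\Theta(g)=(\dim U)^{-1}\sum_i(\sigma(g)e_i,e_i)$ is invariant under conjugation by $\widetilde K$. We compute in two ways the integral
\[
S=\int H(c)\,\vt(c)\chi(c)|c|^s\,\dx c,\qquad\text{where}\quad H(c)=\int\Theta\big(\n(-y)\nb(c)\n(y)\big)\,dy.
\]

First, $\n(-y)\nb(c)\n(y)$ lies over $\smat{1-cy}{-cy^2}{c}{1+cy}$. It is $\widetilde K$-conjugate to $\n(-c)$ if $|y|\le1$, and to $\n(-cy^2)$ if $|y|>1$. For the underlying matrices, conjugate by an element with first column $(-y,1)$ or $(-1,1/y)$, respectively. The lifts agree because, as functions of $c$, both are homomorphisms into the double cover, and $\Q_p$ has no character of order two. Hence
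\[
H(c)=\varphi(-c)+\int_{|y|>1}\varphi(-cy^2)\,dy.
\]
It follows that
\begin{equation}\label{eq:first}
S=\chi(-1)\,Y(s)\Big(1+\int_{|y|>1}|y|^{-2s}\,dy\Big)=\chi(-1)\,\frac{1-p^{-2s}}{1-p^{1-2s}}\,Y(s).
\end{equation}

Second, \eqref{eq:Planch} gives
\[
\Theta\big(\n(-y)\nb(c)\n(y)\big)=\frac1{\dim U}\sum_i\int\psi(-my)\,W_{m,e_i}(\nb(c)\n(y))\,\overline{\ell_m(e_i)}\,dm.
\]
Integrate over $|y|\le R$ and let $R\to\infty$. By Lemma~\ref{lem:Whit} and Lemma~\ref{lem:Bessel}(2), the integrand in $m$ is $O(|m|^{-1/2})$ with bounded support, uniformly in $R$. Dominated convergence gives
\[
H(c)=\int\mu(m)j_m(c)\,dm.
\]
By \eqref{eq:Mellin} and Mellin inversion, $J_{ma^2}(ca^2)=J_m(c)$. As there are finitely many square classes, $\int|j_m(c)||c|^{\re s}\,\dx c\ll|m|^{\re s-1}$. This is integrable against $\mu$, so
\[
S=\int\mu(m)S_m\,dm,\qquad\text{where}\quad S_m=\int j_m(c)\,\vt(c)\chi(c)|c|^s\,\dx c.
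\]
In the same way, \eqref{eq:spectral} gives
\[
Y(1-s)=\int\mu(m)G_m\,dm,\qquad\text{where}\quad G_m=\int\vtb(x)\chi(x)|x|^{1-s}\psi(mx)\,\dx x.
\]
Here the interchange is valid because shells with $|4pmx|>1$ contribute $0$ to $G_m$, so that every truncation of $G_m$ is $O(|m|^{\re s-1})$.

Suppose that $\mu(m)\ne0$. Put $\xi=\chi\chi_m|\cdot|^{s-1/2}$ and $\varsigma=\vt(1)/\vt(m)$. By \eqref{eq:index} we have $\vt(x)=\varsigma\chi_m(x)\vt(mx)$ and $\varsigma\chi_m(-1)=\bar\varsigma$. Proposition~\ref{prop:Mellin} and Lemma~\ref{lem:Sweet} now give
\begin{align*}
S_m&=\bar\varsigma\,|2m|^{-1/2}\,\xi(-4m)\,\g(\xi)\cdot z\,\gamma(s,\pi\otimes\chi,\psi),\\
G_m&=\bar\varsigma\,|2m|^{-1/2}\,\xi(-4m)\,\g(\xi)\cdot\g(|\cdot|^{2-2s}).
\end{align*}
The last factors do not depend on $m$, and $\g(|\cdot|^{2-2s})=(1-p^{1-2s})/(1-p^{2s-2})$. Therefore
\[
S=z\,\gamma(s,\pi\otimes\chi,\psi)\,\frac{1-p^{2s-2}}{1-p^{1-2s}}\,Y(1-s).
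\]
Comparison with \eqref{eq:first} proves \eqref{eq:FE}.
\end{proof}

\subsection{Solving the Functional Equation}

\begin{proposition}\label{prop:solve}
If $\varphi$ agrees with \eqref{eq:phi} on $\Z_p$, then $\varphi=\varphi_p$ on $\Q_p$, and $\mu=\mu_p$.
\end{proposition}

\begin{proof}
Conjugation by $\tor(u)$ shows that $\varphi$ is invariant under squares of units. Define $y_k(\Delta)$ for all $k$ by \eqref{eq:yk}, with $\varphi$ in place of $\varphi_p$. These numbers determine $\varphi$, because the $\chi_\Delta$ restrict to all the characters of $\Z_p^\times/(\Z_p^\times)^2$.

Take $\chi=\chi_\Delta$ and $X=p^{1/2-s}$. Then
\[
Y(s)=(1-1/p)\sum_{k\in\Z}y_kX^k,\qquad\gamma(s,\pi\otimes\chi,\psi)=wX^\cc\,\frac{E(X)}{E(1/X)}.
\]
So \eqref{eq:FE} says that $P(X)=A(1/X)\sum_{k\in\Z}y_kX^k$ satisfies $P(X)=\varepsilon X^\cc P(1/X)$ on $|X|=1$. Write $A(X)\sum_{k\ge1}y_{-k}X^k=\sum_{k\ge1}g_kX^k$. Then
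\[
P(X)=\sum_{k\in\Z}h_kX^k+\sum_{k\ge1}g_kX^{-k}.
\]
Since $\cc\ge0$, comparing the coefficients of $X^{-k}$ and $X^{\cc+k}$ gives $h_{-k}+g_k=\varepsilon h_{\cc+k}$ for $k\ge1$. This is \eqref{eq:recipe}, so $\varphi=\varphi_p$. Shells with $|4pmx|>1$ contribute $0$ to the first integral in \eqref{eq:spectral}, so $\mu=\mu_p$.
\end{proof}

\section{Coefficients and Central Values}\label{sec:global}

\subsection{Factorization}
The next lemma is Gelfand's argument, applied with the involution of \cite{MVW}. The analogous statement for $\mathrm{GL}_2$ goes back to \cite{Cas}.

\begin{lemma}\label{lem:multfree}
The restriction of $\sigma_p$ to $\widetilde K_p$ is multiplicity free.
\end{lemma}

\begin{proof}
The scalars and the operators $\n(x)$ and $\nb(c)$ generate $\widetilde G$, and they are symmetric for the pairing $\int\Phi\Phi'\,dt$. Transposition is therefore an anti-automorphism $\iota$ of $\widetilde G$ which fixes them and preserves $\widetilde K_p$.

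We claim that $\iota(g)$ is $\widetilde K_p$-conjugate to $g$. This is clear for central $g$. Let a non-central $g$ lie over $\smat abcd$. The binary form $[c,d-a,-b]$ takes a value generating its content at some primitive vector. After a conjugation by $\widetilde K_p$ we may thus assume that $c\ne0$ and $(d-a)/c\in\Z_p$. Then $g$ is a scalar times $\n(x)\nb(c)\n(y)$ with $y-x=(d-a)/c$, and $\iota(g)=\n(y-x)\,g\,\n(x-y)$. This proves the claim.

It follows that the $\widetilde K_p$-conjugation invariant part of the Hecke algebra of $\widetilde G$ is commutative. As $\sigma_p$ is irreducible and admissible, this algebra maps onto the $\widetilde K_p$-endomorphisms of each isotypic component. The lemma follows.
\end{proof}

Let $F$ be as in Theorem~\ref{thm:main}. By Lemma~\ref{lem:multfree}, the components $\mathbf F_v$ span a subspace $\phi_\infty\otimes\bigotimes_pU_p$ of $\sigma$. Here $\phi_\infty$ is a unit vector of lowest weight, and $U_p\subset\sigma_p$ is irreducible under $\widetilde K_p$. By \eqref{eq:dict}, the map $v\mapsto\mathbf F_v$ is a multiple of a tensor product of antilinear isometries $V_p\to U_p$, $v\mapsto u_v$, with $\sigma_p(k)u_v=u_{\rho_p(k)v}$.

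For $x\in\Z_p$, the eigenvalues of $\rho_p(\n(x))$ on $V$ are the $\psi(-\kappa_ix)$. So $U_p$ satisfies the hypothesis of Proposition~\ref{prop:solve}. If we define $w_p\in V_p$ by $\ell_m(u_v)=(w_p,v)$, then
\begin{equation}\label{eq:norm}
\|w_p\|^2=\mu_p(m)\dim V_p.
\end{equation}

\subsection{The Direction of a Coefficient}
Let $p\mid M$. The operator $P=\int_{\Z_p}\psi(mx)\rho_p(\n(x))\,dx$ projects onto the eigenspaces of $\rho(T)$ with $\kappa_i-m\in\Z_p$. For non-zero $c\in\Z_p$ define
\begin{equation}\label{eq:Kl}
\Kl_m(c)=\begin{cases}P\,\rho_p(\nb(c))\,P,&|c|=1,\\[4pt]
\displaystyle P\int_{\Z_p^\times}\vt(c)\vtb(cu)\,\psi\Big(\frac{m(u-1)^2}{cu}\Big)\,\langle u\rangle\,\rho_p(\nb(c/u))\,du,&|c|<1.\end{cases}
\end{equation}
Here $\rho_p(\nb(c))$ is the $c$th power of $\rho\smat1011$. In this power and in $\langle u\rangle$, we take $c\equiv0$ and $u\equiv1$ modulo the part of $M$ prime to $p$.

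\begin{proof}[Proof of Theorem~\ref{thm:line}]
By Theorem~\ref{thm:Qiu} and \eqref{eq:dict}, $a(m)$ is a multiple of $\bigotimes_{p\mid M}w_p$, so each $w_p$ is non-zero. In view of \eqref{eq:norm}, it suffices to show that $B_p(m)$ acts on $V_p$ as $v\mapsto(v,w_p)w_p/\dim V_p$.

Choose $v_0\in\sigma_p$ with $\ell_m(v_0)=1$, and put $v_R=\int_{|y|\le R}\psi(-my)\sigma_p(\n(y))v_0\,dy$. Let $dk$ be the Haar probability measure on $\widetilde K_p$. For $v,v'\in V_p$, Schur orthogonality and Lemma~\ref{lem:multfree} give
\[
(v_R,u_v)\,u_{v'}=\dim V_p\int(\rho_p(k)v,v')\,\sigma_p(k)v_R\,dk.
\]
Apply $\ell_m$ and let $R\to\infty$. The left side tends to $(v,w_p)(w_p,v')$. If $k=\zeta\,\n(x)\nb(c)\n(y)$ with $\zeta$ a scalar, then $\ell_m(\sigma_p(k)v_R)$ tends to $j(k):=\zeta\psi(m(x+y))j_m(c)$. It is $O(|c|^{-1/2})$ uniformly for large $R$, by Lemma~\ref{lem:Bessel}(2) and (3). Dominated convergence gives
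\[
(v,w_p)\,w_p=\dim V_p\int j(k)\,\rho_p(k)v\,dk.
\]

Let $(c,u)$ be the bottom row of $k$. Up to scalars, write $k=\n(x)\nb(c)\n((u-1)/c)$ if $|c|=1$, and $k=\n(x)\tor(1/u)\nb(c/u)$ if $|c|<1$. In both cases $x\in\Z_p$ and $dk=(1-p^{-2})^{-1}dx\,dc\,du$. In the second case \eqref{eq:Bruhat} gives
\[
j(k)=\psi(mx)\,\vt(c)\vtb(cu)\,\psi\big(m(u-1)^2/cu\big)\,j_m(c).
\]
Integrating over $x$ and $u$ shows that $\int j(k)\rho_p(k)\,dk=B_p(m)$.
\end{proof}

\subsection{The Length of a Coefficient}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The vector $\phi_\infty$ has matrix coefficient $(1-ix/2)^{-\lambda-1/2}$ at $\n(x)$. Hence
\[
\mathcal L_m(\phi_\infty,\phi_\infty)=\frac{(4\pi)^{\lambda+1/2}m^{\lambda-1/2}e^{-4\pi m}}{\Gamma(\lambda+1/2)}.
\]
Apply Theorem~\ref{thm:Qiu} to $\phi=\phi'=\mathbf F_v$, and sum over an orthonormal basis of $V$ consisting of pure tensors. By \eqref{eq:dict} and \eqref{eq:norm},
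\[
\frac{\|a(m)\|^2}{\langle F,F\rangle}=\frac3{2\pi}\,\frac{(4\pi)^{\lambda+1/2}m^{\lambda-1/2}}{\Gamma(\lambda+1/2)}\,\frac{L(f_m,\lambda)\zeta(2)}{L(1,\pi,\ad)}\prod_p\frac{L(1,\pi_p,\ad)\,\mu_p(m)}{L_p(f_m,\lambda)\,\zeta_p(2)}.
\]
Rankin's formula for the residue of $\sum b(n)^2n^{-s}$ at $s=2\lambda$ is
\begin{equation}\label{eq:Rankin}
\frac{L(1,\pi,\ad)}{\zeta(2)}\prod_p\frac{R_p(f)\,\zeta_p(2)}{L(1,\pi_p,\ad)}=\frac3\pi\,\frac{(4\pi)^{2\lambda}}{\Gamma(2\lambda)}\,\langle f,f\rangle,
\end{equation}
in which the factors at primes not dividing the level equal $1$. Combining the two identities gives
\[
\frac{\|a(m)\|^2}{\langle F,F\rangle}=\frac{(4\pi)^{1/2-\lambda}\,\Gamma(2\lambda)}{2\,\Gamma(\lambda+1/2)}\,m^{\lambda-1/2}\,\frac{L(f_m,\lambda)}{\langle f,f\rangle}\prod_p\beta_p(m).
\]
The duplication formula $\Gamma(2\lambda)=2^{2\lambda-1}\pi^{-1/2}\Gamma(\lambda)\Gamma(\lambda+1/2)$ turns this into \eqref{eq:main}. The last assertion of the theorem was checked in Section~\ref{sec:unram}.
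\end{proof}

\begin{thebibliography}{MVW87}

\bibitem[BLM13]{BLM} E.~M. Baruch, E. Lapid and Z. Mao, \emph{A Bessel identity for the theta correspondence}, Israel J. Math. 194 (2013).

\bibitem[BM03]{BM03} E.~M. Baruch and Z. Mao, \emph{Bessel identities in the Waldspurger correspondence over a $p$-adic field}, Amer. J. Math. 125 (2003).

\bibitem[BM07]{BM07} E.~M. Baruch and Z. Mao, \emph{Central value of automorphic $L$-functions}, Geom. Funct. Anal. 17 (2007); arXiv:math/0301115.

\bibitem[Cas73]{Cas} W. Casselman, \emph{The restriction of a representation of $\mathrm{GL}_2(k)$ to $\mathrm{GL}_2(\mathfrak o)$}, Math. Ann. 206 (1973).

\bibitem[Cha26]{Cha} M. Chambers, \emph{Binary quadratic forms, Shintani lifts, and twisted $L$-values}, arXiv:2610.32470.

\bibitem[GKZ87]{GKZ} B. Gross, W. Kohnen and D. Zagier, \emph{Heegner points and derivatives of $L$-series II}, Math. Ann. 278 (1987).

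\bibitem[GS12]{GS} W.~T. Gan and G. Savin, \emph{Representations of metaplectic groups I: epsilon dichotomy and local Langlands correspondence}, Compos. Math. 148 (2012).

\bibitem[JL70]{JL} H. Jacquet and R.~P. Langlands, \emph{Automorphic forms on $\mathrm{GL}(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem[Koh85]{K85} W. Kohnen, \emph{Fourier coefficients of modular forms of half-integral weight}, Math. Ann. 271 (1985).

\bibitem[KZ81]{KZ} W. Kohnen and D. Zagier, \emph{Values of $L$-series of modular forms at the center of the critical strip}, Invent. Math. 64 (1981).

\bibitem[LM17]{LM} E. Lapid and Z. Mao, \emph{On an analogue of the Ichino--Ikeda conjecture for Whittaker coefficients on the metaplectic group}, Algebra Number Theory 11 (2017).

\bibitem[MVW87]{MVW} C. M{\oe}glin, M.-F. Vign\'eras and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer, 1987.

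\bibitem[NPS14]{NPS} P.~D. Nelson, A. Pitale and A. Saha, \emph{Bounds for Rankin--Selberg integrals and quantum unique ergodicity for powerful levels}, J. Amer. Math. Soc. 27 (2014).

\bibitem[Pre26]{KS26} \emph{A Katok--Sarnak formula for odd and even Maass forms}, preprint, arXiv:2612.48511.

\bibitem[Qiu19]{Qiu} Y. Qiu, \emph{The Whittaker period formula on metaplectic $\SL_2$}, Trans. Amer. Math. Soc. 371 (2019); arXiv:1308.2353.

\bibitem[Sak08]{Sak} H. Sakata, \emph{On the Kohnen--Zagier formula in the case of `$4\times$ general odd' level}, Nagoya Math. J. 190 (2008).

\bibitem[ST21]{ST} N. Sirolli and G. Tornar\'ia, \emph{Effective construction of Hilbert modular forms of half-integral weight}, arXiv:2107.04483.

\bibitem[Str26]{Str} R. Strathausen, \emph{Vector valued Katok--Sarnak formulas}, arXiv:2610.41298.

\bibitem[Swe95]{Sw} W.~J. Sweet, \emph{Functional equations of $p$-adic zeta integrals and representations of the metaplectic group}, preprint, 1995.

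\bibitem[Wal80]{W80} J.-L. Waldspurger, \emph{Correspondance de Shimura}, J. Math. Pures Appl. 59 (1980).

\bibitem[Wal81]{W81} J.-L. Waldspurger, \emph{Sur les coefficients de Fourier des formes modulaires de poids demi-entier}, J. Math. Pures Appl. 60 (1981).

\bibitem[Wal91]{W91} J.-L. Waldspurger, \emph{Correspondances de Shimura et quaternions}, Forum Math. 3 (1991).

\bibitem[Wil26]{Wil} C. Williams, \emph{A Kohnen--Zagier formula in level 1}, arXiv:2610.38051.

\bibitem[Yan14]{Yang} Y. Yang, \emph{Modular forms of half-integral weights on $\SL(2,\Z)$}, Nagoya Math. J. 215 (2014); arXiv:1110.1810.

\end{thebibliography}
\end{document}
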